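\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The fiber cone of a divisorial filtration]{Analytic spread and the Hilbert function of the fiber cone of a divisorial filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how far two theorems of Cutkosky about divisorial filtrations on two dimensional normal local rings extend. We characterize maximal analytic spread for divisorial filtrations with real coefficients on any Noetherian local ring of dimension $d$. We prove that the Hilbert function of the fiber cone is $\alpha n^{d-1}+o(n^{d-1})$ on normal local rings with $2\le d\le 4$ and on regular local rings with $2\le d\le 5$. Both ranges are sharp: in every higher dimension the Hilbert function can exceed any prescribed function infinitely often. We also construct prime ideals in polynomial rings in $3r$ variables whose $n$-th symbolic powers need at least $n^{2^{r-2}}$ generators. This disproves a conjecture of Dao and Monta\~no in every characteristic.
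\end{abstract}

\maketitle

\section{Introduction}
The dimension of the fiber cone of a divisorial filtration is well behaved in all Noetherian local rings. We show that its Hilbert function is well behaved in low dimension, and we find the dimension in which this stops.

\subsection{Divisorial filtrations}
Let $R$ be a Noetherian local ring of dimension $d\ge 1$, with maximal ideal $m_R$ and residue field $k$. Let $q$ be a minimal prime with $\dim R/q=d$, and let $\nu$ be a nontrivial valuation of the quotient field of $R/q$ which is nonnegative on $R/q$. We put $\nu=\infty$ on $q$. The center of $\nu$ is the prime $p=\{f\in R\mid \nu(f)>0\}$. We call $\nu$ a divisorial valuation of $R$ if its residue field $\kappa(\nu)$ has transcendence degree ${\rm ht}(p/q)-1$ over $\kappa(p)$, and an $m_R$-valuation if moreover $p=m_R$. Divisorial valuations are discrete (\cite[Theorem 9.3.2]{HS}), and we always take the value group to be $\ZZ$.

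An $\RR$-divisorial filtration is a family $\cI=\{I_n\}$ with a presentation
\begin{equation}\label{pres}
I_n=\{f\in R\mid \nu_i(f)\ge na_i\mbox{ for }1\le i\le s\},
\end{equation}
where $s\ge 1$, the $\nu_i$ are divisorial valuations and $a_i\in\RR_{>0}$. It is $\QQ$-divisorial if it has a presentation with all $a_i$ rational. A presentation is irredundant if omitting any $\nu_i$ changes some $I_n$. Every presentation contains an irredundant one. The symbolic powers of a nonzero radical ideal of a regular local ring form a $\QQ$-divisorial filtration.

The fiber cone of $\cI$ is $R[\cI]/m_RR[\cI]$, where $R[\cI]=\sum_{n\ge0}I_nt^n$. Its dimension is the analytic spread $\ell(\cI)$ of \cite{CPS}. Its Hilbert function is $\mu(I_n)$, the minimal number of generators of $I_n$.

\subsection{Earlier work}
Our starting point is the following pair of results. The first extends a theorem of McAdam \cite{McA} on integral closures of powers of an ideal.

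\begin{Theorem}\label{Old}(Cutkosky, \cite[Theorems 7.1 and 8.1]{C1}) Let $\cI$ be a $\QQ$-divisorial filtration on a normal excellent local ring $R$ of dimension two.
\begin{enumerate}
\item[1)] $\ell(\cI)=2$ if and only if $m_R\in\Ass(R/I_n)$ for some $n$, if and only if this holds for all $n\gg0$.
\item[2)] $\mu(I_n)=\alpha n+O(1)$ for some $\alpha\in\QQ_{\ge0}$, and $\alpha>0$ if and only if $\ell(\cI)=2$.
\end{enumerate}
\end{Theorem}

Cutkosky extended 1) to higher dimension in \cite{C2} and \cite{C3}, and finally to $\QQ$-divisorial filtrations on all Noetherian local rings in \cite{C4}. He also observed that it fails for real coefficients (\cite[Example 1.5]{C2}).

Much less is known about 2). Monta\~no \cite{Mo} proved that $\mu(I_n)$ is bounded by some polynomial when $R$ is a domain essentially of finite type over a field, and proved the same for symbolic powers. He lists 2) as the only earlier bound known to him for a general class of divisorial filtrations, and raises the problem of extending his theorems to more general rings. For symbolic powers, Dutta \cite{Du} and Dao and Monta\~no \cite{DM} gave bounds when $\dim R/I\le 2$ and $\dim R/I\le 3$ respectively, under mild hypotheses. Conjecture 5.1 of \cite{DM} asserts that the symbolic analytic spread
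$$
s\ell(I)=\inf\{e\in\RR\mid \mu(I^{(n)})=O(n^{e-1})\}
$$
is at most $\dim R$; it is recorded as open in \cite{Mo}. H\`a and Trung \cite{HT} recently found a homogeneous prime ideal whose symbolic powers have generators of quadratically growing degree.

\subsection{Summary of principal results in this paper}
We first settle 1) of Theorem \ref{Old} for real coefficients.

\begin{Theorem}(Theorem \ref{ThmA}) Let (\ref{pres}) be an irredundant presentation of an $\RR$-divisorial filtration on a Noetherian local ring $R$ of dimension $d$. Then $\ell(\cI)=d$ if and only if there is an $i$ such that $\nu_i$ is an $m_R$-valuation and $a_i$ is rational.
\end{Theorem}

The natural generalization of 2) is that $\mu(I_n)/n^{d-1}$ converges, with positive limit exactly when $m_R$ is an associated prime. The next two theorems show when this is true.

\begin{Theorem}(Theorem \ref{ThmB}) Let $\cI$ be an $\RR$-divisorial filtration on a Noetherian local ring $R$ of dimension $d\ge2$. The limit
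$$
\alpha=\lim_{n\to\infty}\lambda((I_n:m_R)/I_n)/n^{d-1}
$$
exists, and it is positive if and only if $m_R\in\Ass(R/I_n)$ for some $n$. We have $\mu(I_n)=\alpha n^{d-1}+o(n^{d-1})$ in each of the following cases.
\begin{enumerate}
\item[a)] $\dim R/I_1\le 2$.
\item[b)] $R$ is normal and $d\le 4$.
\item[c)] $R$ is regular and $d\le 5$.
\end{enumerate}
\end{Theorem}

None of the numbers $2$, $4$, $5$ can be increased, even if one asks only for a polynomial bound.

\begin{Theorem}(Theorem \ref{ThmC}) Let $k$ be an algebraically closed field of positive characteristic and let $\omega:\NN\to\NN$ be any function. For each $d\ge5$ there is a $\QQ$-divisorial filtration on a complete normal local $k$-algebra $R$ of dimension $d$ such that $\dim R/I_1=3$, $\alpha=0$ and $\mu(I_n)>\omega(n)$ for infinitely many $n$. If $d\ge 6$ we can take $R$ regular. Further, $k[[x_1,\ldots,x_7]]$ has a radical ideal $I$ with $\mu(I^{(n)})>\omega(n)$ for infinitely many $n$.
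\end{Theorem}

Thus the symbolic analytic spread can be infinite, and the theorems of \cite{Mo} do not extend to complete regular local rings. The conjecture of Dao and Monta\~no also fails for polynomial rings.

\begin{Theorem}(Theorem \ref{ThmD}) Let $k$ be any algebraically closed field and $r\ge2$. There is a homogeneous prime ideal $P$ of $k[x_1,\ldots,x_{3r}]$ such that $\mu(P^{(n)})\ge n^{2^{r-2}}$ for all $n\ge3$.
\end{Theorem}

After localizing at the origin, this contradicts the conjecture when $r\ge7$. The proof in \cite{Mo} gives the upper bound $O(n^{d2^{d+1}})$ in $d$ variables, so the best possible exponent is exponential in $d$. Example \ref{Ex} gives normal rings essentially of finite type over $k$ for which the asymptotic formula fails when $d\ge7$, and the conjecture fails when $d\ge 8$.

We do not know whether the asymptotic formula holds for normal rings of dimension five or six which have equicharacteristic zero or are essentially of finite type over a field. Also, for rational coefficients in dimension two, the error term of Theorem \ref{Old} is sharper than ours.

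\subsection{Notation}
We write $\lambda$ for length and $h(M)=\lambda(H^0_{m_R}(M))$. The standard basis vectors of $\ZZ^s$ are $e_i$, and $|b|=\sum b_i$. Given (\ref{pres}), we set $a=(a_1,\ldots,a_s)$ and $I(b)=\{f\in R\mid\nu_i(f)\ge b_i\mbox{ for all }i\}$ for $b\in\ZZ^s$. The group law on line bundles is written additively.

\section{The graded ring of a divisorial valuation}
For a divisorial valuation $\nu$, let $\gr_\nu(R)$ be the direct sum of the modules $\{\nu\ge j\}/\{\nu>j\}$, $j\in\NN$, and let ${\rm in}(f)$ be the initial form of an element of finite value. The ring $\gr_\nu(R)$ is a domain, since it embeds in a polynomial ring $\kappa(\nu)[\tau]$.

Suppose that $\nu$ is an $m_R$-valuation. Lifting a transcendence basis of $\kappa(\nu)$ and clearing denominators, we find $x_0,\ldots,x_{d-1}\in R$ of the same finite value such that the residues of $x_1/x_0,\ldots,x_{d-1}/x_0$ are algebraically independent over $k$. We call these a transcendence system for $\nu$.

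The following lemma is from \cite[Section 3]{C4}. We include a proof for completeness.

\begin{Lemma}\label{Embed} Let $\nu$ be an $m_R$-valuation. There are a projective $k$-variety $E$ of dimension $d-1$, an ample line bundle $\mathcal A$ on $E$, and an inclusion of graded $k$-algebras $\gr_\nu(R)\subset\bigoplus_{j\ge0}H^0(E,j\mathcal A)$.
\end{Lemma}

\begin{proof}
The map from $R$ to the completed valuation ring of $\nu$ extends to $\hat R$. Let $B$ be the image of $\hat R$, a complete local domain of dimension at most $d$. Passing to $B$ changes neither $\kappa(\nu)$ nor $\gr_\nu$. Let $X$ be the normalized blowup of the ideal of $B$ generated by a transcendence system. The residue field of the center $E$ of $\nu$ on $X$ has transcendence degree $d-1$ over $k$. By the dimension inequality $E$ is a prime divisor, so $\nu={\rm ord}_E$.

Choose an ample line bundle $\mathcal A$ on $X$ such that $\cO_X(E)\otimes\mathcal A$ is globally generated. A section which generates it at the generic point of $E$ defines an effective Weil divisor $W$, not containing $E$, such that $G=E-W$ is Cartier and $\cO_X(-G)\cong\mathcal A$. If $f\in B$ and $\nu(f)\ge j$, then $(f)\ge jE\ge jG$, so $f$ is a section of $\cO_X(-jG)$. It restricts to zero on $E$ exactly when $\nu(f)>j$. Restriction to $E$ gives the inclusion.
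\end{proof}

\begin{Lemma}\label{Slack} Suppose that (\ref{pres}) is irredundant and $\nu_1$ is an $m_R$-valuation. There is an $F\in R$ with $0<\nu_1(F)<\infty$ and $\nu_i(F)/a_i>\nu_1(F)/a_1$ for all $i\ge2$.
\end{Lemma}

\begin{proof}
This is clear if $s=1$. Otherwise there are $n\ge1$ and $F$ with $\nu_1(F)<na_1$ and $\nu_i(F)\ge na_i$ for $i\ge2$. Then $F$ is not a unit, so $\nu_1(F)>0$.
\end{proof}

We will use the following theorem (\cite[Theorem 8.1]{C5}). Let $L$ be a graded linear series on a projective variety of dimension $d-1$ over a field $k$. Suppose that $L$ contains $d$ algebraically independent homogeneous elements of positive degree, and that $\{j\mid L_j\ne0\}$ generates $\ZZ$. Then $\lim_{j\to\infty}\dim_kL_j/j^{d-1}$ exists. It is positive, as one sees by counting monomials in the $d$ elements.

The next proposition is a local analog of the continuity of volumes of multigraded linear series (\cite{LM}).

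\begin{Proposition}\label{Step} With the assumptions of Lemma \ref{Slack} and $d\ge2$, there is a real number $\beta_1>0$ such that
$$
\lim_{n\to\infty}\lambda\big(I(b(n))/I(b(n)+e_1)\big)/n^{d-1}=\beta_1
$$
for every sequence $b(n)\in\ZZ^s$ with $b(n)/n\to a$.
\end{Proposition}

\begin{proof}
Let $c_i=a_i/a_1$. For $\eta\in\RR$, let $L(\eta)_j$ be the image in $\gr_{\nu_1}(R)_j$ of
$$
\{f\in R\mid \nu_1(f)\ge j\mbox{ and }\nu_i(f)\ge j(c_i+\eta)\mbox{ for }i\ge2\}.
$$
By Lemma \ref{Embed}, $L(\eta)$ is a graded linear series on $E$. Take $F$ from Lemma \ref{Slack}, put $e=\nu_1(F)$, and choose $\eta_0>0$ with $\nu_i(F)\ge e(c_i+2\eta_0)$ for $i\ge2$.

If $\nu_1(f)<\infty$, then ${\rm in}(fF^r)\in L(\eta_0)$ for $r\gg0$. Hence the degrees occurring in $L(\eta_0)$ generate $\ZZ$. Applying this to a transcendence system, we see that $L(\eta_0)$ contains $d$ algebraically independent homogeneous elements of positive degree. Thus for $\eta\le\eta_0$ the limit $V(\eta)=\lim\dim_kL(\eta)_j/j^{d-1}$ exists and is positive. The function $V$ is nonincreasing.

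Let $0<\eta\le\eta_0$ and $r=\lceil 2j\eta/(e\eta_0)\rceil$. Then
$$
j(c_i-\eta)+re(c_i+2\eta_0)\ge(j+re)(c_i+\eta),
$$
so multiplication by ${\rm in}(F)^r$ embeds $L(-\eta)_j$ in $L(\eta)_{j+re}$. Therefore $V(-\eta)\le(1+2\eta/\eta_0)^{d-1}V(\eta)$, and $V$ is continuous at $0$.

Finally, put $j=b(n)_1$. The module $I(b(n))/I(b(n)+e_1)$ is a subspace of $\gr_{\nu_1}(R)_j$, and for $n\gg0$ it lies between $L(\eta)_j$ and $L(-\eta)_j$. The proposition follows with $\beta_1=a_1^{d-1}V(0)$.
\end{proof}

\section{Analytic spread of real divisorial filtrations}
The proofs of 1) and of the ``if'' direction of 2) below follow \cite{C4}. The new ingredient is the description (\ref{max}) of $\ell(\cI)$, which gives the converse.

\begin{Theorem}\label{ThmA} Let (\ref{pres}) be an irredundant presentation of an $\RR$-divisorial filtration on a Noetherian local ring $R$ of dimension $d$.
\begin{enumerate}
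\item[1)] If some $\nu_i$ is an $m_R$-valuation, then $m_R\in\Ass(R/I_n)$ for all $n\gg0$. Otherwise $m_R\notin\Ass(R/I_n)$ for all $n$.
\item[2)] $\ell(\cI)=d$ if and only if, for some $i$, $\nu_i$ is an $m_R$-valuation and $a_i\in\QQ$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $p_i$ be the center of $\nu_i$. For $n>0$, $I_n$ is an intersection of $p_i$-primary ideals, which proves the second assertion of 1). If $p_1=m_R$, take $F$ from Lemma \ref{Slack} and a real number $\theta$ with $\nu_1(F)/a_1<\theta<\nu_i(F)/a_i$ for $i\ge2$. For $n\gg0$, $F^{\lceil n/\theta\rceil}$ satisfies all the conditions in (\ref{pres}) except the first. It is thus a nonzero element of $H^0_{m_R}(R/I_n)$. This proves 1).

Let $P_i=\sum_{n\ge0}\{f\in I_n\mid\nu_i(f)>na_i\}t^n$ and $A_i=R[\cI]/P_i$. Taking initial forms embeds $A_i$ in $\gr_{\nu_i}(R)$, so $P_i$ is prime. If $ft^n$ lies in every $P_i$, then $f\in m_R$, and $f^r\in I_{n(r+1)}$ for $r\gg0$. Hence
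$$
(ft^n)^{r+1}=f\cdot f^rt^{n(r+1)}\in m_RR[\cI].
$$
So every prime containing $m_RR[\cI]$ contains some $P_i$, and
\begin{equation}\label{max}
\ell(\cI)=\max_i\,\dim A_i/m_RA_i.
\end{equation}

If $a_i$ is irrational, then $A_i=R/p_i$ and $\dim A_i/m_RA_i=0$. In general, the transcendence degree of $A_i$ over $R/p_i$ is at most $1+\trdeg_{\kappa(p_i)}\kappa(\nu_i)\le{\rm ht}(p_i)$. By the dimension inequality, each finitely generated $R/p_i$-subalgebra of $A_i$ has dimension at most $\dim R/p_i+{\rm ht}(p_i)\le d$. A finite chain of distinct primes of $A_i$ remains distinct in some such subalgebra, so $\dim A_i\le d$. If $p_i\ne m_R$, then $m_RA_i$ is a nonzero ideal of a domain, so $\dim A_i/m_RA_i<d$.

It remains to show that $\dim A_1\ge d$ when $p_1=m_R$ and $a_1\in\QQ$, in which case $m_RA_1=0$. Take $F$ as above and a transcendence system $x_j$ for $\nu_1$. After replacing them by powers, we may assume that $\nu_1(F)/a_1$ and $\nu_1(x_j)/a_1$ are integers. For $r\gg0$ the elements $x_jF^r$ lie in $I_n$, where $n=\nu_1(x_0F^r)/a_1>0$. Their classes generate a polynomial ring $\Lambda\subset A_1$ in $d$ variables over $k$.

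By Lemma \ref{Embed}, $A_1$ lies in a finitely generated $k$-domain $B$. We conclude by a standard argument (compare \cite{KT}). By generic freeness, $B_u$ is faithfully flat over $\Lambda_u$ for some $0\ne u\in\Lambda$. A chain of primes of length $d$ in $\Lambda_u$ lifts to $B_u$, and the lifted chain contracts to a chain of length $d$ in $A_1$.
\end{proof}

The proof also shows that if $I_1$ is $m_R$-primary, then $\ell(\cI)$ is $0$ or $d$.

\section{The Hilbert function of $R[\cI]/m_RR[\cI]$}
Let $A$ be a Noetherian local ring of positive dimension with $m_A=(f_1,\ldots,f_r)$. Set
$$
A'=A[z_1,\ldots,z_r]_{m_A[z]},\qquad x=\sum z_jf_j,\qquad A_1=A'/xA'.
$$
We call $A_1$ the generic hyperplane section of $A$. Extension to $A'$ preserves lengths and numbers of generators. If $M$ is a finite $A$-module, the associated primes of $M\otimes A'$ are extended from $A$, so $x$ lies in none of them except possibly the maximal ideal. In particular $\dim A_1=\dim A-1$ and $\dim M\otimes A_1\le\max\{\dim M-1,0\}$.

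The equality in the next lemma is the basic property of $m$-full ideals (\cite{W}). Similar inequalities are used in \cite{Du} and \cite{DM}.

\begin{Lemma}\label{Cut} Let $J$ be an ideal of $A$ and $J'=JA'$. Then
$$
\mu(J)\le\lambda((J':x)/J')+\mu(JA_1)\le h(A_1/JA_1)+\mu(JA_1).
$$
The first inequality is an equality if $m_AJ':x=J'$.
\end{Lemma}

\begin{proof}
The sequence
$$
(J':x)/J'\stackrel{x}{\longrightarrow}J'/m_AJ'\longrightarrow JA_1/m_AJA_1\longrightarrow0
$$
is exact, and its first map is injective if $m_AJ':x=J'$. Let $M=A'/J'$ and $N=H^0_{m_{A'}}(M)$. Since $x$ is a nonzerodivisor on $M/N$, we have $0:_Mx=0:_Nx$ and $N/xN\subset M/xM$. Thus $\lambda(0:_Mx)=\lambda(N/xN)\le h(M/xM)$.
\end{proof}

For a single ideal, the following bound is the finiteness of the epsilon multiplicity (\cite{UV}).

\begin{Lemma}\label{Eps} Let $J_1,\ldots,J_r$ be ideals in a Noetherian local ring $A$ of dimension $e$, and write $J^b=\prod J_i^{b_i}$. Then $h(A/J^b)=O(|b|^e)$ for $0\ne b\in\NN^r$.
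\end{Lemma}

\begin{proof}
We may assume $e\ge1$. As $h$ is subadditive, it suffices to show that $h(J^b/J_iJ^b)=O(|b|^{e-1})$ for each $i$. Let $\mathcal R=\bigoplus_bJ^b$. The module $H^0_{m_A}(\mathcal R/J_i\mathcal R)$ is finite over $\mathcal R$ and is killed by a power of $m_A$. So it has a finite filtration by shifts of rings $D=\mathcal R/Q$, where $Q$ is a multihomogeneous prime containing $m_A$. It is enough to bound $\lambda(D_b)$.

Let $\Gamma=\{j\mid D_{e_j}\ne0\}$ and $K=\prod_{j\in\Gamma}J_j$. If $D_b\ne0$, then $b$ is supported on $\Gamma$. Multiplication by a nonzero homogeneous element then embeds $D_b$ in the component of degree $|b|\sum_{j\in\Gamma}e_j$. Hence $\lambda(D_b)\le\mu(K^{|b|})$. This is $O(|b|^{e-1})$, since a proper ideal has analytic spread at most $e$.
\end{proof}

\begin{Lemma}\label{Approx} In cases a), b) and c) of Theorem \ref{ThmB} below, there are ideals $J_1,\ldots,J_r$ of $R$ and $b(n)\in\NN^r$ with $|b(n)|=O(n)$ such that $J^{b(n)}\subset I_n$ and $\dim I_n/J^{b(n)}\le2$ for all $n\ge 1$.
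\end{Lemma}

\begin{proof}
In case a) use $I_1^n$. In the other cases take (\ref{pres}) irredundant, with centers $p_i$, and let $H_n$ be the product of the ideals $p_i^{\lceil na_i\rceil}$ with ${\rm ht}(p_i)=1$.

In case b), let $\mathfrak c$ be a product of powers of the remaining centers such that $\nu_i(\mathfrak c)\ge a_i$ whenever ${\rm ht}(p_i)\ge2$. Then $H_n\mathfrak c^n\subset I_n$. Equality holds at primes of height at most one, because $R$ is normal. So the quotient has dimension at most $d-2\le2$.

In case c), let $p$ be a center of height two. Choose a composite $X\to{\rm Spec}(R_p)$ of point blowups on which all the $\nu_i$ with center $p$ are exceptional divisors. The ideal $H_nR_p$ is principal, and $I_nR_p=H_n\Gamma(X,\cO_X(-D_n))$ for an effective exceptional divisor $D_n$ with coefficients $O(n)$. By Zariski's factorization theorem (\cite[Appendix 5]{ZS}, \cite[Sections 18--20]{Li}), every ideal $\Gamma(X,\cO_X(-D))$ with $D$ effective and exceptional is a product of powers of the finitely many simple complete $pR_p$-primary ideals attached to the exceptional curves of $X$. For $D=D_n$ the exponents are $O(n)$, since the ideal contains $p^{O(n)}$.

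Contract these simple ideals to $R$, and let $K_{p,n}$ be the corresponding product of powers of the contractions. Choose $\mathfrak c$ as in case b), using only the centers of height at least three. Then $H_n\mathfrak c^n\prod_pK_{p,n}\subset I_n$, with equality at primes of height at most two. The quotient has dimension at most $d-3\le2$.
\end{proof}

\begin{Theorem}\label{ThmB} Let $\cI$ be an $\RR$-divisorial filtration on a Noetherian local ring $R$ of dimension $d\ge2$, and let $\sigma(n)=\lambda((I_n:m_R)/I_n)$. Then $\mu(I_n)\ge\sigma(n)$, and $\alpha=\lim\sigma(n)/n^{d-1}$ exists. It is positive if and only if $m_R\in\Ass(R/I_n)$ for some $n$. Suppose that
\begin{enumerate}
\item[a)] $\dim R/I_1\le2$, or
\item[b)] $R$ is normal and $d\le4$, or
\item[c)] $R$ is regular and $d\le5$.
\end{enumerate}
Then
$$
\mu(I_n)=\sigma(n)+O(n^{d-2})=\alpha n^{d-1}+o(n^{d-1}).
$$
\end{Theorem}

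By Theorem \ref{ThmA}, a $\QQ$-divisorial filtration has $\alpha>0$ if and only if $\ell(\cI)=d$.

\begin{proof}
Take (\ref{pres}) irredundant, and let $\gamma_i=\nu_i(m_R)$. Thus $\gamma_i>0$ exactly when $\nu_i$ is an $m_R$-valuation. We have $I_n=I(\lceil na\rceil)$ and $I_n:m_R=I(\lceil na\rceil-\gamma)$. Pass from the second ideal to the first by raising one coordinate at a time. There are $\gamma_i$ steps in the direction $e_i$, and Proposition \ref{Step} applies to each of them. So the limit exists, and
$$
\alpha=\sum_{\gamma_i>0}\gamma_i\beta_i.
$$
The criterion for positivity now follows from 1) of Theorem \ref{ThmA}.

Let $R_0=R$, and let $R_{i+1}$ be the generic hyperplane section of $R_i$ for $i<d$. Extend each $\nu_i$ to $R'$ by giving a polynomial in the $z_j$ the least value of its coefficients. Then $I(b)R'$ is defined by the same inequalities as $I(b)$, and $\nu_i(x)=\gamma_i$. It follows that $I_nR':x=(I_n:m_R)R'$ and $m_RI_nR':x=I_nR'$. Lemma \ref{Cut} gives
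$$
\mu(I_n)=\sigma(n)+\mu(I_nR_1).
$$
Applying the same lemma to $R_1,\ldots,R_{d-1}$, we get
$$
\mu(I_nR_1)\le\lambda(R_d)+\sum_{i=2}^dh(R_i/I_nR_i).
$$
Assume a), b) or c), and take $J^{b(n)}$ from Lemma \ref{Approx}. For $i\ge2$ the module $I_nR_i/J^{b(n)}R_i$ has finite length, as it is a quotient of $(I_n/J^{b(n)})\otimes R_i$. Therefore
$$
h(R_i/I_nR_i)\le h(R_i/J^{b(n)}R_i)=O(n^{d-i})
$$
by Lemma \ref{Eps}.
\end{proof}

\section{Examples in dimensions five and six}
In this section $k$ is algebraically closed of characteristic $p>0$. We use a family of line bundles on a curve whose cohomology depends on the $p$-adic size of $n-a$, where $a$ is a $p$-adic Liouville number. The sensitivity of such cohomology to powers of $p$ was exploited by Cutkosky and Srinivas \cite{CS} to construct nonperiodic Hilbert functions.

\subsection{Line bundles on a quartic}
The general curve of genus three is ordinary (\cite{Mi}) and not hyperelliptic. Fix an ordinary nonsingular plane quartic $C$, with equation $\Phi(Y_0,Y_1,Y_2)=0$. Its hyperplane class $H$ is the canonical class. Let
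$$
\Lambda=k[[x,y,u,w]],\qquad g=xu-yw,\qquad S=\Lambda/(g),
$$
so that $S$ is a normal domain of dimension three. Write $C_\Lambda$ and $C_S$ for the base changes of $C$.

Since $C$ is ordinary, the formal group of its Jacobian is $\hat{\mathbb G}_m^3$. Let $1+\tau_1,1+\tau_2,1+\tau_3$ be multiplicative coordinates on it. They identify the kernel of $\Pic(C_\Lambda)\to\Pic(C)$ with $(1+m_\Lambda)^3$. For a $p$-adic integer $c\in\ZZ_p$, let $N_c$ be the line bundle with coordinates $((1+x)^c,(1+y)^c,1)$. Then $N_c+N_{c'}=N_{c+c'}$.

\begin{Lemma}\label{Jump} Let $0\ne c\in\ZZ_p$, and let $q$ be the largest power of $p$ dividing $c$. Then $H^0(C_S,eH+N_c)=0$ for $e\le0$, and the $S$-module $H^0(C_S,H+N_c)$ needs more than $q$ generators.
\end{Lemma}

\begin{proof}
The pullbacks of $\tau_1,\tau_2,\tau_3$ under the point $N_c$ are a unit times $x^q$, a unit times $y^q$, and $0$. In particular $N_c$ is nontrivial of degree zero on the generic fiber of $C_S$. This proves the first statement.

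Let $\mathcal P$ be the Poincar\'e bundle over $O=k[[\tau_1,\tau_2,\tau_3]]$. The cohomology of $H+\mathcal P$, after any base change, is computed by a minimal complex of finite free $O$-modules (\cite[Section 5]{Mu}). Since $h^0(C,H)=3$ and $h^1(C,H)=1$, this complex is $O^3\to O$. The derivative of its differential in a tangent direction $\xi\in H^1(C,\cO_C)$ is the cup product with $\xi$. By Serre duality this is nonzero when $\xi\ne0$. So the three entries generate $m_O$, and after a change of basis they are $\tau_1,\tau_2,\tau_3$. Hence
$$
H^0(C_S,H+N_c)\cong\ker\big((x^q,y^q,0):S^3\to S\big)\cong(x^qS:y^q)\oplus S.
$$
The ring $S$ is the completion of the graded ring generated by $x=s_1t_1$, $y=s_2t_1$, $u=s_2t_2$, $w=s_1t_2$, where the $s_i,t_i$ are variables. In that ring $(x^q):y^q$ is spanned by the monomials divisible by $s_1^q$. Its component of least degree has the basis $x^iw^{q-i}$, $0\le i\le q$.
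\end{proof}

Let $c',c''\in\ZZ_p$. Choose disjoint reduced divisors on $C$ in $|5H|$ and $|2H|$ which miss the line $Y_0=0$. Since $H^1(C,5H)=H^1(C,2H)=0$, they lift to effective divisors
$$
D'\sim5H+N_{c'},\qquad D''\sim2H+N_{c''}
$$
on $C_\Lambda$. These are finite and \'etale over $\Lambda$, so they are unions of disjoint sections,
$$
D'=D_1+\cdots+D_{20},\qquad D''=D_{21}+\cdots+D_{28},\qquad D_i=(1:\alpha_i:\beta_i),
$$
with $\alpha_i,\beta_i\in\Lambda$. We will choose $c'$ and $c''$ later.

\subsection{The local rings}
Let
$$
T=\Lambda[[z_1,z_2]],\qquad P=(g,z_1,z_2),\qquad R=T/(\Phi(g,z_1,z_2)).
$$
Then $T$ is regular of dimension six, $T/P=S$ and $\gr_P(T)=S[Y_0,Y_1,Y_2]$. Thus
$$
\gr_P(R)=S[Y_0,Y_1,Y_2]/(\Phi)=\bigoplus_{e\ge0}H^0(C_S,eH).
$$
This is a normal domain, so $R$ is a normal domain (\cite[Chapter VIII, Section 1]{ZS}). It has dimension five.

Let $\eta_l=z_l/g$ and $\varphi=\Phi(1,\eta_1,\eta_2)$. We have $T[\eta_1,\eta_2]/(g)=S[\eta_1,\eta_2]$. Let $\mathfrak q_i=(\eta_1-\alpha_i,\eta_2-\beta_i)$, and let $\cO_i$ be the localization of $T[\eta_1,\eta_2]$ at $(g,\mathfrak q_i)$. It is a three dimensional regular local ring which dominates $T_P$ and has the same residue field.

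Since $C$ is nonsingular and $D_i\subset C_\Lambda$, we have $\mathfrak q_i\cO_i=(\varphi,t_i)$, where $t_i$ is one of the two generators of $\mathfrak q_i$. The ring $\overline\cO_i=\cO_i/(\varphi)$ has regular parameters $g,t_i$ and birationally dominates $R_P$. Its quotient by $g$ is the local ring of $C_S$ at the generic point of $D_i$. If $f\in R$ has $P$-adic order $e$ and initial form $f^*\in H^0(C_S,eH)$, then $f/g^e\in\overline\cO_i$ reduces modulo $g$ to $f^*/Y_0^e$.

\begin{Proposition}\label{Lift} Let $j,b_1,\ldots,b_{28}$ be positive integers with $b_1=\cdots=b_{20}=\max b_i$, and suppose that
$$
jH-\sum b_iD_i\sim H+N_c
$$
with $c\ne0$. Regard $M=H^0(C_S,jH-\sum b_iD_i)$ as a submodule of $P^jR/P^{j+1}R$.
\begin{enumerate}
\item[1)] If $f\in R$ lies in $(g^{j+1},t_i^{b_i})\overline\cO_i$ for all $i$, then $f\in P^jR$ and the class of $f$ is in $M$.
\item[2)] Every element of $M$ is the class of an element $f\in P^j\subset T$ which lies in $g^j\mathfrak q_i^{b_i}\cO_i$ for all $i$.
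\end{enumerate}
\end{Proposition}

\begin{proof}
For 1), we may assume that $f$ has order $e\le j$. As $g$ is a nonzerodivisor modulo $t_i^{b_i}$, we get $f/g^e\in(g,t_i^{b_i})$. So $f^*$ is a nonzero section of $eH-\sum b_iD_i\sim(e-j+1)H+N_c$. By Lemma \ref{Jump}, $e=j$.

For 2), we work on $\PP^2_B$, where $B$ is $\Lambda$ or $S$. Let $b_{i,l}=\max\{b_i-l,0\}$. Let $\cJ_l$ be the product over $i$ of the $b_{i,l}$-th powers of the ideal sheaves of the sections $D_i$. Multiplication by $\Phi$ gives exact sequences
\begin{equation}\label{Hor}
0\to\cJ_{l+1}(e-4)\to\cJ_l(e)\to\cO_{C_B}\big(eH-\textstyle\sum b_{i,l}D_i\big)\to0.
\end{equation}
A line bundle on $C_B$ of degree greater than $4$ has no $H^1$. For $0\le l\le b_1$, the degree of $(j-4l)H-\sum b_{i,l}D_i$ is
$$
4-16l+\sum\min\{b_i,l\}\ge4+4l.
$$
Also $\cJ_{b_1}=\cO_{\PP^2_B}$, and no twist of this sheaf has $H^1$. Descending induction on $l$ in (\ref{Hor}) gives
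$$
H^1(\cJ_1(j-4))=0\quad\mbox{and}\quad H^1(\cJ_0(j+1))=0.
$$

By the first vanishing, over $S$, an element of $M$ comes from a form in $S[Y]_j$ which is a section of $\cJ_0(j)$. Lift this form to $G\in\Lambda[Y]_j$. The image of $G(1,\eta)$ in $\prod_i\Lambda[\eta]/\mathfrak q_i^{b_i}$ is zero modulo $g$, so it equals $g\rho$ for some $\rho$. By the second vanishing, over $\Lambda$, there is a form $G'\in\Lambda[Y]_{j+1}$ such that $G'(1,\eta)$ has image $\rho$. Then
$$
f=G(g,z_1,z_2)-G'(g,z_1,z_2)=g^j\big(G(1,\eta)-gG'(1,\eta)\big)
$$
has the required properties.
\end{proof}

Consequently, suppose that an ideal of $T$ or $R$ contains (the images of) the elements in 2), and that the images in $R$ of all its elements satisfy the hypothesis of 1). Then the ideal maps onto $M$. By Lemma \ref{Jump} it needs more than $q$ generators, where $q$ is the largest power of $p$ dividing $c$.

\begin{Theorem}\label{ThmC} Let $\omega:\NN\to\NN$ be any function.
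\begin{enumerate}
\item[1)] For each $d\ge5$ there is a $\QQ$-divisorial filtration on a complete normal local $k$-algebra of dimension $d$, all of whose valuations have the same three dimensional center, such that $\mu(I_n)>\omega(n)$ for infinitely many $n$. If $d\ge6$ the ring can be taken to be regular.
\item[2)] There is a radical ideal $I\subset k[[x_1,\ldots,x_7]]$ such that $\mu(I^{(n)})>\omega(n)$ for infinitely many $n$.
\end{enumerate}
\end{Theorem}

In 1) the maximal ideal is never an associated prime, so $\alpha=0$ and $\ell(\cI)<d$.

\begin{proof}
Choose integers $0\le h_1<h_2<\cdots$ inductively so that
$$
p^{h_{l+1}}\ge\max\{\omega(n_l),\omega(2n_l+1)\},\quad\mbox{where }n_l=p^{h_1}+\cdots+p^{h_l}.
$$
Let $a=\sum_lp^{h_l}\in\ZZ_p$. The largest power of $p$ dividing $n_l-a$ is $p^{h_{l+1}}$.

\emph{Proof of 1).} Take $c'=-1-a$ and $c''=1+2a$. Let $\nu_i$ be the monomial valuation of $\cO_i$ with weights $1,5,5$ on $g,\varphi,t_i$. Let $\overline\nu_i$ be the monomial valuation of $\overline\cO_i$ with weights $1,5$ on $g,t_i$. Their residue fields have transcendence degrees $2$ and $1$ over the quotient field of $S$. So they are divisorial valuations of $T$ and $R$, with centers $P$ and $PR$. Put $\theta_i=1$ for $i\le20$ and $\theta_i=\frac12$ for $i>20$. Define filtrations on $T$ and $R$ by these valuations, with coefficients $a_i=6+5\theta_i$.

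Let $n=2n_l+1$, $b_i=\lceil n\theta_i\rceil$ and $j=6n+2$. Then
$$
jH-\sum b_iD_i=(12n_l+8)H-(2n_l+1)D'-(n_l+1)D''\sim H+N_{n_l-a}.
$$
An element as in 2) of Proposition \ref{Lift} has $\nu_i$-value at least $j+5b_i\ge na_i$, and the same holds for the $\overline\nu_i$-value of its image. So it belongs to $I_n$. On the other hand, for either ring, the image of $I_n$ in $\overline\cO_i$ is contained in the ideal generated by the monomials $g^et_i^{e'}$ with $e+5e'\ge6n+5n\theta_i$. If $e\le j$, then $e'\ge n\theta_i-\frac25$. Since $n\theta_i\in\frac12\ZZ$, this forces $e'\ge b_i$. Thus the elements of $I_n$ satisfy the hypothesis of 1) of the proposition. We conclude that $\mu(I_n)>p^{h_{l+1}}\ge\omega(n)$ in both $R$ and $T$.

To raise the dimension by one, adjoin a power series variable $z$, and extend each valuation by $\nu(\sum f_ez^e)=\min_e\{\nu(f_e)+e\}$. The extension is divisorial with center $(P,z)$. Setting $z=0$ maps the new ideal $I_n$ onto the old one, so the lower bound persists.

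\emph{Proof of 2).} Take $c'=-1$ and $c''=a$. The ideals $P_i=(z_1-\alpha_ig,z_2-\beta_ig)$ are distinct height two primes of $T$, each generated by part of a regular system of parameters. In $T[[z]]$ let
$$
I=\bigcap_{i\le20}P_iT[[z]]\ \cap\ \bigcap_{i>20}(P_i,z).
$$
(An auxiliary variable is used similarly in the example of H\`a, Nguyen and Nguyen studied in \cite{HT}.) A series $\sum f_ez^e$ is in $I^{(n)}$ if and only if $f_e\in\mathfrak b_{n-e}$ for all $e$, where
$$
\mathfrak b_e=\bigcap_{i\le20}P_i^n\cap\bigcap_{i>20}P_i^{\max\{e,0\}}.
$$
Let $n=n_l\ge2$ and $j=5n+3$. Put $b_i=n$ for $i\le20$ and $b_i=1$ for $i>20$. Then $jH-\sum b_iD_i\sim H+N_{n-a}$. The localization of $\cO_i$ at $\mathfrak q_i$ is $T_{P_i}$, so $\mathfrak q_i^e\cO_i\cap T=P_i^e$ for all $e$. Hence Proposition \ref{Lift} gives a surjection $\mathfrak b_1\to M$.

As in the proof of 1) of that proposition, the class of an element of $\mathfrak b_2$ is a section of $jH-nD'-2D''$. This line bundle has degree $-4$, so the class is zero. Therefore sending $\sum f_ez^e$ to the class of $f_{n-1}$ defines a $T$-linear surjection $I^{(n)}/zI^{(n)}\to M$. So $\mu(I^{(n)})>p^{h_{l+1}}\ge\omega(n)$.
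\end{proof}

\section{Symbolic powers in polynomial rings}
Now let $k$ be an algebraically closed field of any characteristic. Let $E\subset\PP^2$ be a nonsingular cubic, with a flex $o$ as origin, and let $r\ge2$. On $Y=E^r$, let $H_1,\ldots,H_r$ be the pullbacks of $\cO_E(1)$ by the projections, and let $\Sigma$ be its pullback by the sum map $Y\to E$. For $t\in\ZZ^r$ and $n\ge1$ put
$$
\cL(t,n)=\sum t_iH_i-n\Sigma.
$$
We will see that the existence of sections of $\cL(t,n)$ is a question about sums of unit fractions. For $r=2$ this gives quadratic growth of degrees, as does the elliptic fibration in \cite{HT}. For larger $r$, Sylvester's recursion squares the growth rate at each step.

\begin{Lemma}\label{Ab} If some $t_i\le0$, then $h^0(\cL(t,n))=0$. Suppose that all $t_i>0$, and let $\delta=1-n\sum1/t_i$. If $\delta<0$, then $h^0(\cL(t,n))=0$. If $\delta>0$, then $\cL(t,n)$ is ample and $h^0(\cL(t,n))=3^r\delta\prod t_i$.
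\end{Lemma}

\begin{proof}
If $t_i\le0$, the bundle has negative degree on all translates of the $i$-th factor. Assume now that all $t_i>0$. Identify $Y$ with its dual by the product principal polarization. The endomorphism attached to $\cL(t,n)$ is the symmetric matrix $3({\rm diag}(t)-nU)$, where all entries of $U$ are $1$. Its determinant is $3^r\delta\prod t_i$. It is positive definite if $\delta>0$, and has a negative eigenvalue if $\delta<0$. By the Riemann--Roch and index theorems (\cite[Section 16]{Mu}), a nondegenerate bundle has cohomology only in the degree equal to the number of negative eigenvalues. That group has dimension equal to the absolute value of the determinant, and the bundle is ample when the degree is zero.
\end{proof}

\begin{Theorem}\label{ThmD} For each $r\ge2$ there is a homogeneous prime ideal $P$ in a polynomial ring in $3r$ variables over $k$ such that $\mu(P^{(n)})\ge n^{2^{r-2}}$ for all $n\ge3$. The same bound holds after localizing at the origin.
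\end{Theorem}

\begin{proof}
Let $T$ be the $\ZZ^r$-graded coordinate ring of $W=(\PP^2)^r$. The class $3\sum H_i+\Sigma$ on $Y\subset W$ is very ample, so it contains a nonsingular irreducible divisor $Z$. Let $P\subset T$ be the multihomogeneous prime ideal of $Z$. Since $Z$ is nonsingular, $(P^{(n)})_e=H^0(W,\cI_Z^n(e))$ for $e\in\ZZ^r$. Write ${\bf 1}=(1,\ldots,1)$. Restriction to $Y$ gives a map of graded $T$-modules whose component in degree $e=t+3n{\bf 1}$ is
$$
\rho_t:(P^{(n)})_e\to H^0(Y,\cO_Y(e)(-nZ))=H^0(Y,\cL(t,n)).
$$

We claim that $\rho_t$ is surjective when $\cL(t,n)$ is ample. The variety $Y$ is cut out by $r$ cubics $f_1,\ldots,f_r$, so $\cI_Y^l/\cI_Y^{l+1}=\bigoplus_{|\beta|=l}\cO_Y(-3\beta)$, with $\beta\in\NN^r$. By the K\"unneth formula and the projective normality of $E$, every section of $(\cI_Y^l/\cI_Y^{l+1})(e)$ comes from $\sum_\beta f^\beta T_{e-3\beta}$. By induction on $l$, $T_e$ maps onto $H^0((\cO_W/\cI_Y^l)(e))$. As $H^1(W,\cO_W(e))=0$, we get $H^1(W,\cI_Y^n(e))=0$.

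Let $\mathcal F_l=\cI_Z^n\cap\cI_Y^l$, so that $\mathcal F_n=\cI_Y^n$. A computation in local coordinates shows that, for $0\le l<n$,
$$
(\mathcal F_l/\mathcal F_{l+1})(e)=\bigoplus_{|\beta|=l}\cO_Y(e-3\beta)(-(n-l)Z).
$$
The summand indexed by $\beta$ has class $\cL(t,n)+l\Sigma+3\sum(l-\beta_i)H_i$. This is ample on an abelian variety, so it has no $H^1$. By descending induction $H^1(\mathcal F_1(e))=0$, which proves the claim.

Define $n_1=n$ and $n_{i+1}=n_i(n_i+1)$, and let $N=n_{r-1}\ge n^{2^{r-2}}$. Set
$$
t_i=n_i+1\ \ (i\le r-2),\qquad t_{r-1}=2N-1,\qquad t_r=2N+2.
$$
Then $\frac1n-\sum_{i\le r-2}\frac1{t_i}=\frac1N$ and $\prod_{i\le r-2}t_i=\frac Nn$. Thus
$$
\frac1n-\sum_{i=1}^r\frac1{t_i}=\frac{N-2}{N(2N-1)(2N+2)}>0.
$$
By Lemma \ref{Ab}, $\cL(t,n)$ is ample and $h^0(\cL(t,n))=3^r(N-2)\ge N$.

Lowering any one $t_i$ by $1$ increases $\sum1/t_i$ by at least $1/((2N+1)(2N+2))$, since $t_r$ is the largest entry. This exceeds the difference displayed above, because $N(2N-1)>(N-2)(2N+1)$. So $H^0(\cL(t-e_i,n))=0$ for all $i$. Let $m$ be the ideal generated by the variables. It follows that $\rho_t$ vanishes on $(mP^{(n)})_e$. Since $\rho_t$ is surjective, $\dim_kP^{(n)}/mP^{(n)}\ge N$.
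\end{proof}

In singular rings the same idea works in smaller dimension.

\begin{Example}\label{Ex} For each $d\ge7$ there are a normal local domain $R$ of dimension $d$, essentially of finite type over $k$, and a height one prime $P$ such that
$$
\mu(P^{(3n)})\ge n^{2d-8}/(d-4)!\quad\mbox{for all }n\ge 1.
$$
The divisorial filtration $\{P^{(n)}\}$ has $\alpha=0$, but $\mu(P^{(n)})$ is not $o(n^{d-1})$. If $d\ge8$, then $s\ell(P)>d$.
\end{Example}

\begin{proof}
Let $r=2$ and $c=d-4$, and let $H_0$ be the hyperplane class of $\PP^c$. The bigraded ring
$$
A=\bigoplus_{t_1,t_2\ge0}H^0\big(E\times E\times\PP^c,\ t_1H_1+t_2(H_2+H_0)\big)
$$
is the tensor product of normal section rings of dimensions $2$ and $c+2$. So it is a normal domain of dimension $d$. Let $P$ be the ideal of the prime divisor $\{(\xi_1,\xi_2)\in E\times E\mid \xi_1+\xi_2=o\}\times\PP^c$. Three times this divisor has class $\Sigma$, so
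$$
(P^{(3n)})_t=H^0(E\times E,\cL(t,n))\otimes H^0(\PP^c,\cO(t_2)).
$$
By Lemma \ref{Ab}, this space is zero if $t_1\le n$. If $t_1=n+1$, it is zero for $t_2<n(n+1)$ and nonzero for $t_2>n(n+1)$. A basis of the first nonzero component with $t_1=n+1$ is therefore part of a minimal generating set, and it has at least $\binom{n^2+c}{c}\ge n^{2c}/c!$ elements. Take $R$ to be the localization of $A$ at its homogeneous maximal ideal.
\end{proof}

\end{document}
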